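\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\nabla}
\newcommand{\LV}{\Delta_V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Sharp rates for heat flows on ALE manifolds]{Sharp long-time rates for heat flows on asymptotically locally Euclidean manifolds}
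\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08; Secondary 58J35, 53C25}
\keywords{heat kernel, ALE manifolds, Schr\"odinger operators, resonances}

\begin{document}

\begin{abstract}
Let $\LV$ be a Schr\"odinger operator on a vector bundle over an asymptotically locally Euclidean (ALE) manifold, asymptotic to a Euclidean Laplacian. We determine, up to multiplicative constants, the $L^p$--$L^q$ norm of $\n^ke^{-t\LV}$ on the positive spectral subspace for large $t$, for all $k$ and all $1\le p\le q\le\infty$. Nothing is assumed about the sign of $\LV$, its $L^2$-kernel or its resonances, and $\LV$ need not be the square of a Dirac type operator. This sharpens and extends estimates of Kr\"oncke and Petersen and supplies matching lower bounds. In particular, we find the exact rates for the Lichnerowicz Laplacian of every Ricci-flat ALE manifold. The proof rests on a mean value inequality for sections of the form $\LV v$.
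\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\LV=\n^*\n+\cR$ be a Schr\"odinger operator on a vector bundle $V$ over an ALE manifold $M^n$. If $\LV$ is the Laplacian of $\R^n$, its heat flow satisfies
\begin{equation}\label{eq:eucl}
\norm{\n^ke^{-t\LV}u}_{L^q}\le Ct^{-\frac n2\left(\frac1p-\frac1q\right)-\frac k2}\norm u_{L^p},\qquad 1\le p\le q\le\infty .
\end{equation}
With the stability of Ricci flow in view \cite{KP2}, Kr\"oncke and Petersen \cite{KP} studied how much of \eqref{eq:eucl} remains true in general. They assume that $\LV\ge0$, that its $L^2$-kernel decays like $r^{-n}$, and that $u$ is orthogonal to this kernel. Their first main theorem is \eqref{eq:eucl} for $k=0$ and $1<p\le q<\infty$. When $\LV$ is the square of a Dirac type operator, they also treat $k\ge1$ and $1<p=q<\infty$. They obtain \eqref{eq:eucl} for $p<n/k$ and the rate $t^{-n/(2p)+\epsilon}$ otherwise, with improvements under Liouville type hypotheses. They expect these rates to be optimal up to $\epsilon$ \cite[Sec.~1.2.4]{KP}. Four questions remain.
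\begin{enumerate}[(i)]
\item Can $\epsilon$ be removed, and are the resulting rates attained?
\item Is the Dirac structure needed?
\item What happens when $p$ or $q$ equals $1$ or $\infty$?
\item What happens if the kernel decays slowly, or if there are resonances or negative eigenvalues?
\end{enumerate}
We answer all four by proving two-sided bounds for every operator which is asymptotic to a Euclidean Laplacian.

\subsection{Geometric setup}

The setting is that of \cite{KP}. The manifold $(M^n,g)$, $n\ge3$, is complete and connected. Outside a compact set it consists of finitely many ends, each identified with $\{x\in\R^n:r=\abs x>1\}/\Gamma$ for a finite group $\Gamma\subset SO(n)$ acting freely on $S^{n-1}$. Over such an end, $V$ is the quotient of a trivial bundle by an orthogonal representation of $\Gamma$. Complex bundles are regarded as real ones. The connection $\n$ is metric and $\cR$ is a smooth symmetric endomorphism field. We write $f=\Oi(r^a)$ if $\partial^jf=O(r^{a-j})$ for all $j$. The standing assumption is that, for some $\tau>0$,
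\[
g-\mathring g=\Oi(r^{-\tau}),\qquad \n-\mathring\n=\Oi(r^{-1-\tau}),\qquad \cR=\Oi(r^{-2-\tau}),
\]
where $\mathring g$ and $\mathring\n$ are the flat metric and connection. The fibre metric is then constant up to $\Oi(r^{-\tau})$. We may take $\tau\le\frac12$.

Fix a point $o$ and a smooth function $\rho\ge1$ with $\rho=1$ near $o$ and $\rho=r$ outside a compact set. Put $B_R=\{\rho\le R\}$. We write $(u,v)=\int_M\langle u,v\rangle$, and $p'$ is the exponent conjugate to $p$. The constants in $\lesssim$ and $\asymp$ may depend on the operator, the exponents and the orders of differentiation.

\subsection{Main results}

\subsubsection{The sharp rates}

We study
\[
N_{k,p,q}(t):=\sup\norm{\n^ke^{-t\LV}u}_{L^q},
\]
where $u$ ranges over the sections in $L^2\cap L^p$ with $\norm u_{L^p}\le1$ which are orthogonal to all $L^2$-eigensections with eigenvalue $\le0$. These eigensections span a finite-dimensional space.

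A section $h$ is \emph{harmonic} if $\LV h=0$. Let $\cK$ be the space of harmonic sections in $L^2$, and $\cP$ the space of parallel harmonic sections. By Lemma \ref{le:lead}, a harmonic section of polynomial growth either decays faster than every power of $r$, or has the form $h_\mu+\Oi(r^{\mu-\tau})$ with $h_\mu\ne0$ homogeneous of degree $\mu\in\Z$. Its \emph{rate} is $-\infty$ or $\mu$, respectively.

\begin{definition}\label{def:degree}
The \emph{degree} $l$ of $\LV$ is the smallest of the following numbers:
\begin{enumerate}[(a)]
\item the rates of the harmonic sections of polynomial growth which are not in $\cP+\cK$;
\item the numbers $-n-\mu$, where $\mu$ is the rate of an element of $\cK$;
\item the number $2$, if $\cP\ne0$.
\end{enumerate}
We call $\LV$ \emph{resonant} if some harmonic section tends to $0$ at infinity but is not in $L^2$. An exponent $p$ is \emph{critical} if $\cK$ has an element of rate $-n/p'$. We put $\Lambda_p(t)=(\log t)^{1/p'}$ if $p$ is critical, and $\Lambda_p(t)=0$ otherwise.
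\end{definition}

The degree is an integer $\ge-2$. Resonant operators exist only for $n=3,4$. A critical exponent satisfies $p>2$ and $p\in\{\frac n2,n,\infty\}$. We call $\LV$ \emph{Euclidean} if $M=\R^n$ and $\cP$ trivializes $V$; then \eqref{eq:eucl} holds and is sharp.

\begin{thm}[Sharp rates]\label{thm:main}
Suppose that $\LV$ is neither resonant nor Euclidean. Then, for all $k\in\N_0$, $1\le p\le q\le\infty$ and $t\ge2$,
\[
N_{k,p,q}(t)\asymp t^{-\frac n{2p}-\frac12\min\left\{k-\frac nq,\;l\right\}}+\Lambda_p(t).
\]
\end{thm}

The logarithm matters only when $l=-n/p$. For a non-resonant operator, the hypothesis $\cK\subset\Oi(r^{-n})$ of \cite{KP} says exactly that $l\ge0$. In that case \eqref{eq:eucl} holds for $k=0$ whenever $p<\infty$, including $p=1$ and $q=\infty$. If $l<0$, it fails for large finite $q$, so the hypothesis is also necessary. For $l\ge0$ and $p=q<\infty$ we get
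\[
N_{k,p,p}(t)\asymp t^{-\frac k2}+t^{-\frac n{2p}-\frac l2}.
\]
These are the derivative estimates of degree $l$ in the sense of \cite{KP}, now with $\epsilon=0$, without exceptional exponents, without a Dirac structure, and with a lower bound.

\begin{thm}[Resonant operators]\label{thm:res}
Suppose that $\LV$ is resonant. Then, for all $k\in\N_0$, $1\le p\le q\le\infty$ and $t\ge2$,
\[
N_{k,p,q}(t)\asymp t^{-\frac n2\left(\frac1p-\frac1q\right)-\frac k2}
+\frac{\norm{\rho^{2-n-k}}_{L^q(B_{\sqrt t})}\,\norm{\rho^{2-n}}_{L^{p'}(B_{\sqrt t})}}{\norm{\rho^{2-n}}^2_{L^2(B_{\sqrt t})}}+\Lambda_p(t).
\]
\end{thm}

Here $\norm{\rho^{-a}}_{L^\nu(B_R)}$ is comparable to $R^{n/\nu-a}$, $(\log R)^{1/\nu}$ or $1$, according as $n/\nu$ is larger than, equal to or smaller than $a$.

\begin{remark}
Squares of the Dirac type operators considered in \cite{KP} are never resonant. Indeed, a decaying solution of $\mathcal D^2h=0$ solves $\mathcal Dh=0$, which excludes a leading term $cr^{2-n}$. On the other hand, $\Delta-n(n-2)(1+r^2)^{-2}$ on $\R^3$ or $\R^4$ is non-negative and resonant, and has $\cK=0$. Theorem \ref{thm:res} therefore shows that \cite[Thm.~1.8]{KP} needs non-resonance as a hypothesis in these dimensions. A similar restriction on \cite{Dev14} was noted in \cite{CDS}.
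\end{remark}

\subsubsection{Pointwise estimates}

Let $\Pi$ and $P_-$ be the orthogonal projections onto $\cK$ and onto the negative spectral subspace. Let $H_t(x,y)$ be the kernel of
\[
S_t:=e^{-t\LV}(1-P_-).
\]
Put $E_t(d)=\exp(-cd^2/(t+\beta d))$, where $\beta=0$ if $\LV\ge0$ and $\beta=1$ otherwise. The constant $c>0$ may decrease from line to line. We call the resonant case with $n=4$ the \emph{borderline case}. For $R\ge1$ set $\rho_R=\min\{\rho,R\}$ and
\begin{equation}\label{eq:w}
w_k(\cdot,R)=R^{-k}+R^{-l}\rho_R^{\,l-k}\Big(\theta+(\rho_R/R)^{\frac12}\Big),\qquad
\theta=\begin{cases}\rho_R^{-\tau}&\text{non-resonant},\\ 1&\text{resonant, }n=3,\\ 1/\log 2R&\text{borderline}.\end{cases}
\end{equation}

\begin{thm}[Heat kernel estimate]\label{thm:kernel}
Let $k,j\in\N_0$, $t\ge1$ and $R=\sqrt t$. Put $W=R^{-n}w_k(x,R)w_j(y,R)$, and in the borderline case add $\rho_R(x)^{-2-k}\rho_R(y)^{-2-j}/\log2R$ to $W$. Then
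\begin{align*}
\abs{\n_x^k\n_y^j(H_t-\Pi)(x,y)}&\lesssim W&&\text{for all }x,y,\\
\abs{\n_x^k\n_y^jH_t(x,y)}&\lesssim W\,E_t(d(x,y))&&\text{if }d(x,y)\ge\sqrt t .
\end{align*}
If $k,j\le l$, then $W\asymp t^{-(n+k+j)/2}$.
\end{thm}

\subsubsection{Relation to earlier work}

Gaussian bounds in the absence of decaying harmonic sections are due to Devyver \cite{Dev14} and Coulhon, Devyver and Sikora \cite{CDS}. Devyver \cite{Dev18} proved upper bounds for $e^{-t\LV}(1-\Pi)$ under integrability assumptions on $\cK$. These works allow much more general manifolds than ours. Low energy expansions on asymptotically conic manifolds, and the resulting ranges for Riesz transforms, are found in \cite{CCH,GH,GS,Sher}. Sharma and Sikora \cite{SS} observed, for the scalar resolvent on manifolds with ends, that gradient bounds persist at the exponent where the Riesz transform fails. The absence of a logarithm at $k-n/q=l$ in Theorem \ref{thm:main} is an effect of the same kind.

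For scalar operators on $\R^n$, the growth of $\norm{e^{-t\LV}}_{L^\infty\to L^\infty}$ goes back to Simon \cite{Sim}. Two-sided estimates for non-negative operators with radial potentials, inverse square ones included, were obtained by Ioku, Ishige and Yanagida \cite{IIY} and, for derivatives, by Ishige and Tateishi \cite{IT}. The form of Theorem \ref{thm:res} is close to \cite[Thm.~1.1]{IT}. Their proofs use positive harmonic functions and separation of variables, neither of which is available here.

\subsubsection{Application to geometric operators}

\begin{cor}\label{cor:LL}
On every non-flat Ricci-flat ALE manifold, the Lichnerowicz Laplacian is non-resonant and has degree $0$. For $t\ge2$,
\[
N_{k,p,q}(t)\asymp t^{-\frac n2\left(\frac1p-\frac1q\right)-\frac k2}+t^{-\frac n{2p}}\quad(p<\infty),\qquad N_{k,\infty,\infty}(t)\asymp\log t .
\]
\end{cor}

The corresponding upper bounds in \cite{KP} require a parallel spinor and lose an $\epsilon$. Here not even linear stability is assumed. For non-linear stability results, see \cite{KP2,SW}.

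\begin{cor}\label{cor:hodge}
Let $M$ be oriented. The Hodge Laplacian $\Delta_H$ on $j$-forms is non-resonant. It has $l\ge0$ unless $M$ has several ends and $j\in\{1,n-1\}$. In that case $l=-1$, and for $t\ge2$
\[
\norm{e^{-t\Delta_H}}_{L^p\to L^p}=\norm{e^{-t\Delta_H}}_{L^{p'}\to L^{p'}}\asymp
\begin{cases}1,&2\le p<n,\\ (\log t)^{1-\frac1n},&p=n,\\ t^{\frac12-\frac n{2p}},&n<p\le\infty.\end{cases}
\]
\end{cor}

The problem of finding this behaviour for one-forms on $\R^n\#\R^n$ is raised in \cite[Sec.~1.3]{Dev18}.

\begin{cor}\label{cor:scalar}
The Laplace--Beltrami operator has degree $0$ if $M$ has several ends. If $M$ has one end, the degree is $1$ for $\Gamma=\{1\}$ and $2$ otherwise.
\end{cor}

Unlike their counterparts in \cite{KP}, the last two corollaries allow non-zero harmonic one-forms in $L^2$.

\subsection{Structure of the paper}

Section \ref{sec:ell} contains the main new ingredient, an expansion of $\LV v$ on large balls in terms of global harmonic sections. It is in the spirit of the large-scale regularity theory of Avellaneda and Lin \cite{AL}. The reason for expanding $\LV v$ rather than $v$ is that Green's formula controls its component along $\cK$ by local data. In Section \ref{sec:upper} we apply the expansion in both variables of $\partial_t^2H_t$ and integrate in time, which gives all upper bounds. Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:geo} the corollaries.

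\section{Elliptic estimates}\label{sec:ell}

\subsection{Harmonic sections}

Let $C^\infty_\delta$ be the Fr\'echet space of smooth sections with $\sup\rho^{j-\delta}\abs{\n^ju}<\infty$ for all $j$, and let $C^{j,\alpha}_\delta$ be the corresponding H\"older spaces. Let $\cH_\delta\subset C^\infty_\delta$ consist of the harmonic sections. By scaled interior estimates, $\cH_\delta$ contains every harmonic section which is $O(\rho^\delta)$. On a finite-dimensional space of sections, $\norm\cdot$ denotes any fixed norm. Let $\Delta_0=-\sum\partial_i^2$. We use the following standard theory; see \cite{LM,Bar}, and \cite{Mar} for H\"older spaces.

\begin{prop}\label{prop:fred}
Let $\delta'<\delta$ be non-integers.
\begin{enumerate}[(i)]
\item $\LV:C^{j+2,\alpha}_\delta\to C^{j,\alpha}_{\delta-2}$ is Fredholm. Its kernel is $\cH_\delta$ and its range is the annihilator of $\cH_{2-n-\delta}$.
\item If $u=\Oi(r^\delta)$ and $\Delta_0u=\Oi(r^{\delta'-2})$ near infinity in $\R^n$, then $u$ is a sum of homogeneous harmonic functions with degrees in $(\delta',\delta)$ and a remainder $\Oi(r^{\delta'})$.
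\end{enumerate}
\end{prop}

Choose a complement of the range inside $C_c^\infty$. Then (i) gives a continuous linear map $G_\delta:C^\infty_{\delta-2}\to C^\infty_\delta$ such that $\LV G_\delta f-f$ has compact support, and vanishes if $f$ annihilates $\cH_{2-n-\delta}$. In particular,
\begin{equation}\label{eq:G}
u-G_\delta\LV u\in\cH_\delta\qquad\text{for all }u\in C^\infty_\delta .
\end{equation}

\begin{lemma}\label{le:lead}
Let $\mu\in\Z$, $\delta<\mu+1$ and $0<\epsilon\le\tau$. If $u\in C^\infty_\delta$ and $\LV u\in C^\infty_{\mu-2-\epsilon}$, then $u=u_\mu+\Oi(r^{\mu-\epsilon})$ on the ends, where $u_\mu$ is homogeneous of degree $\mu$ and $\Delta_0u_\mu=0$.
\end{lemma}

\begin{proof}
If $u=\Oi(r^a)$, then $\Delta_0u=\LV u+\Oi(r^{a-2-\tau})$. Repeated use of Proposition \ref{prop:fred}(ii) lowers $a$ to $\mu$, and one more application gives the claim.
\end{proof}

This justifies the definition of the rate. A non-zero leading term $u_\mu$ restricts to an eigenfunction on $S^{n-1}$ with eigenvalue $\mu(\mu+n-2)$. Either $\mu\le2-n$, or $\mu\ge0$ and $u_\mu$ is a polynomial. A harmonic section is in $L^2$ exactly if its rate is less than $-n/2$.

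\begin{lemma}\label{le:basic}
\begin{enumerate}[(i)]
\item Let $\mu\in\N_0$, and suppose that no harmonic section has rate $2-n-\mu$. Then every non-zero $\Delta_0$-harmonic section on the ends which is homogeneous of degree $\mu$ is the leading term of a harmonic section.
\item The degree $l$ is finite.
\item If $M$ has one end, $\Gamma=\{1\}$ and $l\ge1$, then $\cP$ trivializes $V$.
\item There is a function $Q=-r^2/(2n)+\Oi(r^{2-\tau})$ with $\Delta Q=1$. For $\sigma\in\cP$ we have $\LV(Q\sigma)=\sigma$, and $\langle\sigma,h\rangle\equiv0$ for every decaying harmonic section $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend the given section smoothly to a section $P$ on $M$. Then $\LV P\in C^\infty_{\mu-\tau-2}$. The elements of $\cH_{2-n-\mu+\tau}$ have rate at most $1-n-\mu$, so $\LV P$ annihilates them by Green's formula. Hence $P-G_{\mu-\tau}\LV P$ is harmonic.

(ii) The sections over $S^{n-1}/\Gamma$ form an infinite-dimensional space, so a section as in (i) exists for some $\mu\ge1$. Thus $\mu$ or $2-n-\mu$ is a rate.

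(iii) Since $l\ge1$, the rate $2-n$ does not occur. By (i), every non-zero constant is the leading term of a harmonic section, which lies in $\cP+\cK$. So $\dim\cP$ is the rank of $V$.

(iv) Decaying harmonic functions vanish by the maximum principle. Hence $\Delta:C^\infty_{2-\tau}\to C^\infty_{-\tau}$ is onto, and we can correct $-\rho^2/(2n)$. Since $\n\sigma=0$ and $\cR\sigma=0$, we have $\LV(Q\sigma)=\sigma$, and $\langle\sigma,h\rangle$ is a decaying harmonic function.
\end{proof}

By Definition \ref{def:degree}, $l\ge-n/2$, with equality only in the borderline case. Resonant operators have $l=2-n$. Put
\[
\mu_*=\min\{-n-l,\ l-1\},\qquad a(R)=\begin{cases}R^2/\log2R&\text{in the borderline case},\\ R^{-l}&\text{otherwise.}\end{cases}
\]
Then $\mu_*<-n/2$ and $\cK\subset C^\infty_{\mu_*}$. We have $\mu_*=-n-l$ except in the borderline case, where $\mu_*=-3$.

\subsection{A mean value inequality}

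Let $\chi_R=\chi(\rho/R)$, where $\chi$ is smooth and non-increasing, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For a smooth section $v$ on $B_{4R}$ put
\[
v_m=(R^2\LV)^mv,\qquad [v]_J=R^{-\frac n2}\sum_{m=0}^J\norm{v_m}_{L^2(B_{4R})}.
\]
For a section $f$ depending on $v$ and $R$, we write $f=O_v(\omega)$ if for every $j$ there are $C$ and $J$, independent of $v$ and $R$, with $\abs{\n^jf}\le C[v]_J\,\rho^{-j}\omega$. For numbers the notation has the same meaning with $j=0$.

\begin{prop}\label{prop:key}
For all sufficiently large $R$, the following hold.
\begin{enumerate}[(i)]
\item For each $m\ge1$ there are $\sigma,\sigma'\in\cP$ of norm $O_v(1)$ and $h\in\cH_{l+1/2}$ of norm $O_v(a(R))$ such that
\[
v_m=\sigma+h+R^{-2}Q\sigma'+O_v\big((\rho/R)^{l+\frac12}\big)\qquad\text{on }B_{3R}.
\]
\item If $\LV$ is non-resonant, there is $\kappa\in\cK$ with $\sup_M\abs{\chi_Rv_1-\kappa}=O_v(1)$.
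\end{enumerate}
\end{prop}

\begin{proof}
(i) For $-n/2\le b\le l$ consider the statement
\begin{itemize}
\item[$(A_b)$] for every $m\ge1$ there is $\sigma_m\in\cP$ of norm $O_v(1)$ with $v_m=\sigma_m+O_v((\rho/R)^b)$ on $B_{3R}$.
\end{itemize}
Interior estimates on balls of radius comparable to $\rho$ give $v_m=O_v((\rho/R)^{-n/2})$ on $B_{3R}$ for all $m\ge0$. Thus $(A_{-n/2})$ holds, and $v_m=O_v(1)$ on $B_{3R}\setminus B_R$.

Assume $(A_b)$, and let $\delta$ be the smallest element of $\frac12+\Z$ above $b$. We show that $(A_\delta)$ holds if $\delta<l$, and that (i) holds if $\delta=l+\frac12$. Fix $m\ge1$, put $\sigma'=\sigma_{m+1}$, and let $f=\chi_R(v_m-R^{-2}Q\sigma')$. Then
\[
\LV f=R^{-2}\chi_R(v_{m+1}-\sigma')+[\LV,\chi_R](v_m-R^{-2}Q\sigma')=O_v\big(\rho^{-2}(\rho/R)^\delta\big)
\]
on $M$. Let $\cW$ be a complement of $(\cP+\cK)\cap\cH_{l+1/2}$ in $\cH_{l+1/2}$. Its non-zero elements have rate $l$. By \eqref{eq:G},
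\begin{equation}\label{eq:dec}
f=\kappa+\sigma+h'+z,\qquad \kappa\in\cK,\quad\sigma\in\cP,\quad h'\in\cW,\quad z=O_v((\rho/R)^\delta)\ \text{ on }M,
\end{equation}
and $h'=0$ if $\delta<l$.

The sum of the leading terms of $\sigma$ and $h'$ vanishes only if $\sigma=h'=0$. For $l\ne0$ this holds because the degrees differ, and for $l=0$ by the definition of $l$. Since $f=0$ on $B_{3R}\setminus B_{2R}$, rescaling this annulus gives, for large $R$,
\begin{equation}\label{eq:ann}
\norm\sigma+R^l\norm{h'}\lesssim R^{\mu_*}\norm\kappa+O_v(1).
\end{equation}

Next we pair \eqref{eq:dec} over $B_{2R}$ with a unit vector $e\in\cK$. By Lemma \ref{le:basic}(iv), the terms containing $\sigma$ and $\sigma'$ drop out. Since $m\ge1$,
\begin{equation}\label{eq:green}
(f,e)=(\chi_Rv_m,e)=R^2(v_{m-1},[\LV,\chi_R]e)=O_v(R^{n+\mu_*})=O_v(R^{-l}).
\end{equation}
As $\abs e\lesssim\rho^{-n-l}$ and $\delta\ne l$, we have $\int_{B_{2R}}\abs z\abs e=O_v(R^{-\min\{l,\delta\}})$. Moreover,
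\[
\Big|\int_{B_{2R}}\langle h',e\rangle\Big|\lesssim\norm{h'}.
\]
In the borderline case this integral converges absolutely. Otherwise the terms of degree $l$ in $h'$ and of degree $-n-l$ in $e$ are orthogonal on spheres, because their eigenvalues differ by $2n+4l\ne0$, and the rest of the integrand is $O(\rho^{-n-\tau})$. Taking $e$ in the direction of $\kappa$, we obtain
\begin{equation}\label{eq:pair}
\norm\kappa\lesssim\norm{h'}+O_v(R^{-\min\{l,\delta\}}).
\end{equation}

Note that $v_m-R^{-2}Q\sigma'-f$ vanishes on $B_R$ and is $O_v(1)$ on $B_{3R}\setminus B_R$. Suppose that $\delta<l$. Then $\norm\kappa=O_v(R^{-\delta})$. Since $\mu_*<\delta$, this gives $\kappa=O_v((\rho/R)^\delta)$ and $\norm\sigma=O_v(1)$. Also $R^{-2}Q\sigma'=O_v((\rho/R)^\delta)$, because $l\le2$ when $\cP\neq0$. This proves $(A_\delta)$.

Suppose that $\delta=l+\frac12$. Since $\mu_*\le l-1$, \eqref{eq:ann} and \eqref{eq:pair} give $\norm\kappa+\norm{h'}=O_v(R^{-l})$ and $\norm\sigma=O_v(1)$ for large $R$. This is (i) with $h=\kappa+h'$, except in the borderline case. There $\abs e\lesssim\rho^{-3}$ improves \eqref{eq:pair} to $\norm\kappa\lesssim\norm{h'}+O_v(R^{3/2})$. We may also pair with $e=h'/\norm{h'}$, which has rate $-2$. The computation \eqref{eq:green} then gives $(f,e)=O_v(R^2)$, and hence
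\[
\norm{h'}\log R\lesssim\norm\kappa+O_v(R^2)=O_v(R^2).
\]
So $\norm\kappa+\norm{h'}=O_v(a(R))$, as required.

(ii) If $l\ge0$, then (i) allows $\kappa=0$. Let $l\in\{-1,-2\}$. Then $\cH_{l+1/2}=\cK$, so (i) gives $v_2=R^{-l}\kappa'+O_v((\rho/R)^{-3/2})$ with $\kappa'\in\cK$ of norm $O_v(1)$. Since $\cK\subset C^\infty_{-2}$, it follows that
\[
\LV(\chi_Rv_1)=R^{-2-l}\kappa'+O_v\big(\rho^{-2}(\rho/R)^{\frac12}\big)\qquad\text{on }M.
\]
The section $R^{-2-l}G_{1/2}\kappa'$ is $O_v(1)$ on $B_{3R}$. For $l=-1$ this is clear. For $l=-2$ we have $n\ge5$ and $\cK\subset C^\infty_{-3}$, so $G_{1/2}\cK\subset C^\infty_0$ by Lemma \ref{le:lead}. Thus \eqref{eq:G} gives
\[
\chi_Rv_1=\kappa+h_0+O_v(1)\qquad\text{on }B_{3R},
\]
where $\kappa\in\cK$ and $h_0$ lies in a fixed complement of $\cK$ in $\cH_{1/2}$. The non-zero elements of this complement have rate $0$. Restricting to a fixed compact set and using (i), we get $\norm\kappa=O_v(R^{-l})$. Hence $\kappa=O_v(1)$ outside $B_R$. Restricting to $B_{3R}\setminus B_{2R}$ now gives $\norm{h_0}=O_v(1)$, and (ii) follows.
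\end{proof}

\begin{cor}[Mean value inequality]\label{cor:mv}
For each $k$ there are $C,J$ such that, for all $R\ge1$, $x\in M$ and smooth $v$,
\[
\abs{\n^k(R^2\LV v)(x)}\le Cw_k(x,R)\,R^{-\frac n2}\sum_{m=0}^J\norm{(R^2\LV)^mv}_{L^2(B(x,CR))}.
\]
\end{cor}

\begin{proof}
If $\rho(x)\ge R$ or $R$ is bounded, this is an interior estimate. Otherwise we differentiate the expansion of $v_1$. The section $\sigma$ contributes only for $k=0$, and the remainder gives the last term of \eqref{eq:w}.

We have $\abs{\n^kh}\lesssim\norm h\rho^{l-k}$, which suffices if $k\le l$ or $\LV$ is resonant. If $k>l$ and $\LV$ is non-resonant, then even $\abs{\n^kh}\lesssim\norm h\rho^{l-k-\tau}$. Indeed, for $l\ge0$ the term of degree $l$ in $h$ is a polynomial, and for $l<0$ we have $h\in\cK\subset C^\infty_{l-1}$. The term $R^{-2}Q\sigma'$ is treated like $h$ if $l=2$, and belongs to the remainder if $l\le1$.
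\end{proof}

\subsection{The weights}

Put $l_-=\max\{-l,0\}\le n/2$. Directly from \eqref{eq:w}, we have $w_k\asymp R^{-k}$ outside $B_R$ and $w_k\asymp R^{-k}+a(R)$ on compact sets. Moreover,
\begin{gather}
w_0\lesssim(R/\rho_R)^{l_-},\qquad R^{n+\mu_*}\rho^{\mu_*-k}\lesssim w_k,\label{eq:w1}\\
(R/R')^Aw_k(x,R)\lesssim w_k(x,R')\lesssim(R'/R)^{l_-}w_k(x,R)\qquad(1\le R\le R'),\label{eq:w2}
\end{gather}
for some $A>0$. Given $k,p,q$ and $R=\sqrt t\ge\sqrt2$, abbreviate
\[
X=\norm{\rho^{2-n-k}}_{L^q(B_R)},\qquad Y=\norm{\rho^{2-n}}_{L^{p'}(B_R)},\qquad D=\norm{\rho^{2-n}}_{L^2(B_R)}^2,
\]
\[
\Phi=R^{\frac nq-\frac np-k}+\begin{cases}R^{-\frac np-l}&\text{if $\LV$ is non-resonant},\\ XY/D&\text{if $\LV$ is resonant}.\end{cases}
\]
Theorems \ref{thm:main} and \ref{thm:res} assert that $N_{k,p,q}\asymp\Phi+\Lambda_p$. In the resonant case $a(R)\asymp R^2/D$.

\begin{lemma}\label{le:weights}
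We have $R^{-n/p}\norm{w_k}_{L^q(B_R)}\lesssim\Phi$. In the resonant case, also
\[
R^{-n}\norm{w_k}_{L^q(B_R)}\norm{w_0}_{L^{p'}(B_R)}\lesssim\Phi .
\]
\end{lemma}

\begin{proof}
Let $\gamma=l-k+n/q$, and let $\lambda$ run over the dyadic numbers in $[1,R]$. In the non-resonant case,
\[
\norm{w_k}_{L^q(B_R)}\lesssim R^{\frac nq-k}+R^{-l}\sum_\lambda\lambda^\gamma\big(\lambda^{-\tau}+(\lambda/R)^{\frac12}\big)\lesssim R^{\frac nq-k}+R^{-l},
\]
also when $\gamma=0$. In the resonant case we use $\sum_\lambda\lambda^\gamma(\lambda/R)^{1/2}\lesssim R^\gamma+R^{-1/2}\log2R$ and get
\[
\norm{w_k}_{L^q(B_R)}\lesssim R^{\frac nq-k}+R^2X/D,\qquad R^{\frac n{p'}}\lesssim\norm{w_0}_{L^{p'}(B_R)}\lesssim R^{\frac n{p'}}+R^2Y/D .
\]
Multiply, and use $R^{n/q-k}\lesssim R^{n-2}X$, $R^{n/p'}\lesssim R^{n-2}Y$ and $R^{4-n}\lesssim D$.
\end{proof}

\section{Long-time estimates}\label{sec:upper}

\subsection{Localized $L^2$-estimates}

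By the Hardy inequality and Rellich's theorem, the form $(\cR u,u)$ is compact relative to $\norm{\n u}_{L^2}^2$. Hence $P_-$ has finite rank. Eigensections with negative eigenvalue decay exponentially, by Kato's inequality and the maximum principle near infinity. So $P_-$ is bounded on every $L^p$, and
\begin{equation}\label{eq:N}
N_{k,p,q}(t)\asymp\sup\big\{\norm{\n^kS_tu}_{L^q}:\ u\in L^2,\ u\perp\cK,\ \norm u_{L^p}\le1\big\}.
\end{equation}

\begin{lemma}\label{le:DG}
For $m\in\N_0$, $t\ge1$ and measurable $\Omega,\Omega'\subset M$,
\[
\norm{1_\Omega(t\LV)^mS_t1_{\Omega'}}_{L^2\to L^2}\lesssim E_t(d(\Omega,\Omega')).
\]
\end{lemma}

\begin{proof}
We use the method of Davies \cite{Dav}. Let $K=-\LV P_-$ and $A=\LV+K\ge0$, so that $S_t=e^{-tA}-P_-$. Put $d=d(\Omega,\Omega')$ and $\psi=\min\{d(\cdot,\Omega'),d\}$. As quadratic forms, $e^{\alpha\psi}\LV e^{-\alpha\psi}\ge\LV-\alpha^2$. The symmetric part of $e^{\alpha\psi}Ke^{-\alpha\psi}$ has kernel $\cosh(\alpha\psi(x)-\alpha\psi(y))K(x,y)$. For small $\alpha$, it differs from $K$ by $O(\alpha^2)$ in Hilbert--Schmidt norm. Thus $e^{\alpha\psi}Ae^{-\alpha\psi}\ge-C\alpha^2$ for small $\alpha$, and for all $\alpha$ if $K=0$. Gronwall's inequality gives
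\[
\norm{1_\Omega e^{-tA}1_{\Omega'}}\le e^{C\alpha^2t-\alpha d}.
\]
Choose $\alpha$ to be a small multiple of $d/(t+\beta d)$. Since $\norm{1_\Omega P_-1_{\Omega'}}\lesssim\beta e^{-cd}$, the case $m=0$ follows.

On $[t,2t]$, the function $F(s)=1_\Omega S_s1_{\Omega'}$ therefore satisfies $\norm F\lesssim E_t(d)$. The spectral theorem gives $\norm{F^{(2m)}}\lesssim t^{-2m}$. The Landau--Kolmogorov interpolation inequality yields $\norm{F^{(m)}}\lesssim t^{-m}E_t(d)^{1/2}$.
\end{proof}

\subsection{Heat kernel estimates}

Put $T_s=(s\LV)^2S_s=s^2\partial_s^2S_s$.

\begin{lemma}\label{le:T}
For $s\ge1$, the kernel of $T_s$ satisfies
\begin{equation}\label{eq:T}
\abs{\n_x^k\n_y^jT_s(x,y)}\lesssim s^{-\frac n2}w_k(x,\sqrt s)\,w_j(y,\sqrt s)\,E_s(d(x,y)).
\end{equation}
If $\LV$ is non-resonant, $R\ge1$, and $u\in L^2$ is supported in $B_R$ and orthogonal to $\cK$, then
\begin{equation}\label{eq:T2}
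\abs{\n^kT_su(x)}\lesssim s^{-\frac n2}w_k(x,\sqrt s)\,E_s(d(x,B_R))\,\norm u_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and a unit tensor $\xi$ at $x$. Define a section $v$ by $(v,f)=\langle\n^k(s\LV S_sf)(x),\xi\rangle$, and let $v_m=(s\LV)^mv$. Corollary \ref{cor:mv} and Lemma \ref{le:DG}, applied to $(s\LV)^mS_sf$ with $f$ supported in $\Omega$, give
\[
\norm{v_m}_{L^2(\Omega)}\lesssim s^{-\frac n4}w_k(x,\sqrt s)\,E_s(d(x,\Omega)).
\]
Here we used that changing a distance by $O(\sqrt s)$ only changes the constants. Since $(v_1,f)=\langle\n^kT_sf(x),\xi\rangle$, a second application of Corollary \ref{cor:mv}, now at $y$, proves \eqref{eq:T}.

For bounded $s$, \eqref{eq:T2} follows from \eqref{eq:T}. For large $s$, take $\kappa$ from Proposition \ref{prop:key}(ii) at scale $\sqrt s$ and write
\[
(v_1,u)=(\chi_{\sqrt s}\,v_1-\kappa,u)+((1-\chi_{\sqrt s})v_1,u).
\]
That proposition bounds the first term, as $d(x,B_{4\sqrt s})\ge d(x,B_R)-C\sqrt s$. The second is bounded by \eqref{eq:T}, as $w_0(\cdot,\sqrt s)\lesssim1$ outside $B_{\sqrt s}$.
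\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $F(s)=\n_x^k\n_y^jH_s(x,y)$, $d=d(x,y)$ and $\omega(s)=s^{-n/2}w_k(x,\sqrt s)w_j(y,\sqrt s)$. By the spectral theorem and local regularity, $F(s)\to\n_x^k\n_y^j\Pi(x,y)$ and $sF'(s)\to0$ as $s\to\infty$. Hence \eqref{eq:T} gives
\[
\abs{F(t)-F(\infty)}=\Big|\int_t^\infty(s-t)F''(s)\,ds\Big|\lesssim\int_t^\infty\omega(s)\,\frac{ds}s .
\]
By \eqref{eq:w2}, $\omega(s)\lesssim(s/t)^{l_--n/2}\omega(t)$. This proves the first estimate unless we are in the borderline case. There we have, for $s\ge t$,
\[
s^{-1}w_k(\cdot,\sqrt s)\lesssim\rho_R^{-2-k}\Big(\frac1{\log 2s}+\rho_R^{\frac12}s^{-\frac14}\Big),
\]
and integrating the product of two such terms again gives $W$.

Now let $d\ge\sqrt t$. We use
\[
F(t)=F(1)+(t-1)F'(1)+\int_1^t(t-s)F''(s)\,ds .
\]
Lemma \ref{le:DG} and interior estimates give $\abs{F(1)}+\abs{F'(1)}\lesssim E_1(d)\asymp\omega(1)E_1(d)$. For $1\le s\le t$ we have $d^2/(s+\beta d)\ge\frac12\sqrt{t/s}$. After decreasing $c$, we can therefore bound $E_s(d)$ by $E_t(d)\exp(-c\sqrt{t/s})$. By \eqref{eq:w2}, $\omega(s)/\omega(t)$ is bounded by a power of $t/s$. Hence $\abs{F(t)}\lesssim\omega(t)E_t(d)$.
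\end{proof}

From now on $R=\sqrt t$ and $w_k=w_k(\cdot,R)$, unless stated otherwise. Combining the two estimates of the theorem for $j=0$, we get
\begin{equation}\label{eq:full}
\abs{\n_x^kH_t(x,y)}\lesssim\big(W+\rho(x)^{\mu_*-k}\rho(y)^{\mu_*}\big)E_t(d(x,y)).
\end{equation}
The same two integrations apply to $F(s)=\n^kS_su(x)$, with $u$ as in \eqref{eq:T2}, $d=d(x,B_R)$ and $F(\infty)=0$. For non-resonant $\LV$ and such $u$, they yield
\begin{equation}\label{eq:orth}
\abs{\n^kS_tu(x)}\lesssim R^{-n}w_k(x)\,E_t(d(x,B_R))\,\norm u_{L^1}.
\end{equation}

\subsection{The $L^p$--$L^q$ estimates}

\begin{prop}\label{prop:upper}
For $t\ge2$ we have $N_{k,p,q}(t)\lesssim\Phi+\Lambda_p(t)$.
\end{prop}

\begin{proof}
Since $E_t(d)\lesssim e^{-cd/R}$ and volumes grow at most like in $\R^n$, the kernel $R^{-n}E_t(d(x,y))$ defines an operator $L^p\to L^q$ of norm $\lesssim R^{n/q-n/p}$. For the same reason,
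\[
\norm{w_kE_t(d(\cdot,B_R))}_{L^q(M)}\lesssim\norm{w_k}_{L^q(B_R)}.
\]
For bounded $t$ the claim follows from \eqref{eq:full}, so let $t$ be large.

Fix a basis $e_i$ of $\cK$ and $\phi_i\in C_c^\infty$ with $(\phi_i,e_j)=\delta_{ij}$. For $u$ as in \eqref{eq:N}, write
\[
u=u_1+u_2+\sum_i\gamma_i\phi_i,\qquad u_2=1_{M\setminus B_R}u,\qquad\gamma_i=(1_{B_R}u,e_i)=-(u_2,e_i).
\]
Then $u_1$ is supported in $B_R$ and orthogonal to $\cK$.

\emph{The term $u_2$.} If $\rho(y)\ge R$, then \eqref{eq:full} and \eqref{eq:w1} give $\abs{\n^k_xH_t(x,y)}\lesssim w_k(x)R^{-n}E_t(d(x,y))$. We use the $L^p\to L^\infty$ bound above on $B_R$, and the $L^p\to L^q$ bound outside. With Lemma \ref{le:weights},
\[
\norm{\n^kS_tu_2}_{L^q}\lesssim R^{-\frac np}\norm{w_k}_{L^q(B_R)}\lesssim\Phi .
\]

\emph{The terms $\gamma_i\phi_i$.} We have $\abs{\gamma_i}\le\min\{\norm{e_i}_{L^{p'}(B_R)},\norm{e_i}_{L^{p'}(M\setminus B_R)}\}$. If the rate of $e_i$ is not $-n/p'$, this is $\lesssim R^{\mu_*+n/p'}$. By \eqref{eq:full} and \eqref{eq:w1},
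\[
\abs{\n^kS_t\phi_i}\lesssim\big(R^{-\frac n2}w_k+\rho^{\mu_*-k}\big)E_t(d(\cdot,o))\lesssim R^{-n-\mu_*}w_kE_t(d(\cdot,o)).
\]
So the contribution is again $\lesssim R^{-n/p}\norm{w_k}_{L^q(B_R)}$. If the rate is $-n/p'$, then $\abs{\gamma_i}\lesssim\Lambda_p(t)$ and $q\ge p>2$. As $S_t\phi_i$ is bounded in every Sobolev space $H^m$, we have $\norm{\n^kS_t\phi_i}_{L^q}\lesssim1$.

\emph{The term $u_1$.} We have $\norm{u_1}_{L^1}\lesssim\norm u_{L^1(B_R)}\lesssim R^{n/p'}$. In the non-resonant case, \eqref{eq:orth} finishes the proof. In the resonant case, $\abs{e_i}\lesssim\rho^{2-n}$ and $a(R)\rho^{2-n}\le w_0$ on $B_R$, while $w_0\lesssim a(R)$ on the support of $\phi_i$. Therefore
\[
\int w_0\abs{u_1}\lesssim\int_{B_R}w_0\abs u\le\norm{w_0}_{L^{p'}(B_R)},\qquad\int\rho^{2-n}\abs{u_1}\lesssim Y .
\]
Since $\Pi u_1=0$, Theorem \ref{thm:kernel} gives $\abs{\n^kS_tu_1(x)}\lesssim E_t(d(x,B_R))\int W\abs{u_1}\,dy$. Hence
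\[
\norm{\n^kS_tu_1}_{L^q}\lesssim R^{-n}\norm{w_k}_{L^q(B_R)}\norm{w_0}_{L^{p'}(B_R)}+XY/D\lesssim\Phi.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:full}
The condition $u\perp\cK$ was used only to bound $\gamma_i$ when $e_i\in L^{p'}$. Without it, these terms contribute $O(1)$ if $q\ge2$. Together with the lower bounds below, this gives $\norm{S_t}_{L^p\to L^p}\asymp N_{0,p,p}(t)$ for $p\ge2$.
\end{remark}

\section{Optimality of the rates}\label{sec:lower}

We write $N(t)$ for the right-hand side of \eqref{eq:N}, and assume that $\LV$ is not Euclidean.

\subsection{The polynomial terms}

\begin{lemma}\label{le:far}
For all $t>0$ we have $N(t)\gtrsim R^{n/q-n/p-k}$.
\end{lemma}

\begin{proof}
Transplant a vector-valued $f\in C_c^\infty(\R^n)$ to sections $f_\nu$ centred at points going to infinity in an end. Put $u_\nu=f_\nu-\sum_i(f_\nu,e_i)\phi_i$. Then $u_\nu\perp\cK$, and the coefficients $(f_\nu,e_i)$ and $P_-u_\nu$ tend to $0$. The solutions $S_su_\nu$ are bounded in every $H^m$, uniformly in $s\ge0$. In translated coordinates, a subsequence converges locally smoothly to an $L^2$-bounded solution of the flat heat equation with initial value $f$. This solution is $e^{-s\Delta_0}f$. Hence $\norm{\partial^ke^{-t\Delta_0}f}_{L^q}\le N(t)\norm f_{L^p}$, and the claim follows by scaling $f$.
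\end{proof}

By this lemma it suffices to consider large $t$ from now on.

\begin{lemma}\label{le:rigid}
Let $k\in\N_0$ with $k>l$. Let $h\notin\cP+\cK$ be harmonic of rate $l$, or let $l=2$ and $h=Q\sigma$ with $0\ne\sigma\in\cP$. Then $\n^kh\notin\n^k\cK$.
\end{lemma}

\begin{proof}
Suppose that $\n^k(h-\kappa)=0$ with $\kappa\in\cK$. The derivatives of $h-\kappa$ of order greater than $l$ decay, and a decaying parallel section vanishes. Hence $h=\kappa$ if $l<0$, and $\n^{l+1}(h-\kappa)=0$ if $l\ge0$. For $l\le0$ this contradicts $h\notin\cP+\cK$.

For $l\ge1$ put $F=\n^{l-1}(h-\kappa)$. Then $\n F$ is parallel, and it is non-zero because the leading term of $h$ is a polynomial of degree $l$. The Hessian of $\frac12\abs F^2$ is $\langle\n F,\n F\rangle$, so it is parallel and has an eigenvalue $\lambda>0$. Let $P$ be the projection onto the corresponding eigenbundle. The field $Z=\lambda^{-1}P\operatorname{grad}\frac12\abs F^2$ satisfies $\n Z=P$.

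By de Rham's theorem, the universal cover of $M$ splits as $M_1\times M_2$, and $Z$ comes from a field on $M_1$ with $\n Z=\mathrm{id}$. A complete manifold with such a field is a Euclidean space \cite{Tas}. So the norm of the curvature tensor is constant along the integral curves of $Z$. Along a non-constant one $\abs Z\to\infty$, so it leaves every compact subset of $M$. These curves fill a dense set and the curvature decays, so $M$ is flat. Having Euclidean volume growth, it is $\R^n$. By Lemma \ref{le:basic}(iii), $\LV$ is Euclidean, a contradiction.
\end{proof}

\begin{prop}\label{prop:test}
Let $k\in\N_0$ with $k>l$. There is $\psi\in C_c^\infty$ such that $\phi=(\n^k)^*\psi$ has the following properties for large $t$.
\begin{enumerate}[(i)]
\item $\norm{T_t\phi}_{L^2}\gtrsim b(R):=R^{-n/2}a(R)$.
\item There is $u_t\perp\cK$, supported in $B_{CR}$, with $\abs{u_t}\lesssim1$ and $(S_tu_t,\phi)\gtrsim a(R)$.
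\end{enumerate}
In the resonant case we can also arrange that $\phi\perp\cK$.
\end{prop}

\begin{proof}
\emph{Step 1.} We construct $\phi$ and, for large $R$, sections $f_R\in C^\infty_c$ such that $\LV^2f_R=0$ on $B_R$ and
\begin{equation}\label{eq:quasi}
\norm{(R^2\LV)^mf_R}_{L^2}\lesssim R^{\frac n2}\quad(m\ge0),\qquad\abs{((1-\Pi)f_R,\phi)}\gtrsim a(R).
\end{equation}
Suppose first that $l$ is attained in (a) or (c) of Definition \ref{def:degree}. This includes the resonant case. Take $h$ as in Lemma \ref{le:rigid}. By that lemma we can choose $\psi$ with $\phi\perp\cK$ and $(\phi,h)=1$. Outside the borderline case, $f_R=R^{-l}\chi_Rh$ satisfies \eqref{eq:quasi}, since $l>-n/2$.

In the borderline case we may assume that $h$ annihilates $\cK=\cH_{-5/2}$. Then $U=G_{1/2}h$ solves $\LV U=h$. Let $c\,r^{-2}$ be the leading term of $h$ on an end. Lemma \ref{le:lead}, applied to $U+\frac c2\log r$ with $\epsilon=\tau/2$, gives $\abs{\n^jU}\lesssim\rho^{-j}\log2\rho$. Put
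\[
f_R'=\chi_RU/\log2R,\qquad f_R=R^2\LV f_R'.
\]
Then $f_R=a(R)h$ on $B_R$, \eqref{eq:quasi} holds, and in addition $\norm{f_R'}_{L^2}\lesssim R^{n/2}$.

If $l$ is attained only in (b), let $\kappa\in\cK$ have rate $-n-l$. Since $\n^k$ is injective on $\cK$, we can choose $\psi$ with $\Pi\phi=\kappa$. Put $f_R=R^{n+l}(\chi_{2R}-\chi_R)\kappa$. Then $-((1-\Pi)f_R,\phi)=(f_R,\kappa)\asymp R^{-l}$, and \eqref{eq:quasi} holds.

In all cases $P_-f_R$ is exponentially small, because $\LV^2f_R$ vanishes on $B_R$. Hence $\abs{(P_+f_R,\phi)}\gtrsim a(R)$, where $P_+=1-\Pi-P_-$.

\emph{Step 2.} Since $k>l$, we have $w_k\lesssim a$ on the support of $\psi$. So \eqref{eq:T} gives, for $s\ge1$,
\begin{equation}\label{eq:Tphi}
\abs{\n^jT_s\phi}\lesssim s^{-\frac n2}a(\sqrt s)\,w_j(\cdot,\sqrt s)\,E_s(d(\cdot,o)),\qquad\norm{T_s\phi}_{L^2}\lesssim b(\sqrt s).
\end{equation}
Also $\norm{T_s\phi}_{L^2}\lesssim1$ for all $s>0$. For $J\in\N$, the spectral theorem gives $P_+=c_J\int_0^\infty(s\LV)^JS_sT_s\,\frac{ds}s$. Write $s=\lambda R^2$. By Step 1,
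\[
\norm{(s\LV)^JS_sf_R}_{L^2}\lesssim R^{\frac n2}\vartheta(\lambda),
\]
where $\vartheta(\lambda)=\min\{\lambda^J,\lambda^{-1}\}$ in the borderline case and $\vartheta(\lambda)=\min\{\lambda^J,1\}$ otherwise. Therefore
\[
1\lesssim\int_0^\infty\vartheta(\lambda)\,\frac{\norm{T_{\lambda R^2}\phi}_{L^2}}{b(R)}\,\frac{d\lambda}\lambda .
\]
The quotient is $\lesssim1+\lambda^{-1}$ in the borderline case and $\lesssim\lambda^{-(n+2l)/4}$ otherwise. For large $J$ the integrand thus has an integrable majorant independent of $R$. So there is $\eta>0$ such that, for every large $R$, some $\lambda\in[\eta,1/\eta]$ satisfies $\norm{T_{\lambda R^2}\phi}_{L^2}\gtrsim b(R)$. Since $s^{-2}\norm{T_s\phi}_{L^2}$ is non-increasing, the same holds for $\lambda=\eta$. This proves (i).

\emph{Step 3.} Let $\zeta=\chi_{R/\epsilon}-\chi_{\epsilon R}$. By \eqref{eq:w}, the $L^2$-norm of $R^{-n/2}w_0E_t(d(\cdot,o))$ over $\{\zeta\ne1\}$ is as small as we like if $\epsilon$ is small and $R$ is large. By (i) and \eqref{eq:Tphi}, we can thus fix $\epsilon$ such that $(\zeta T_t\phi,T_t\phi)\gtrsim b(R)^2$. Put
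\[
u_t=R^na(R)^{-1}(t\LV)^2(\zeta T_t\phi).
\]
This section is orthogonal to $\cK$, and it is bounded by \eqref{eq:Tphi}. Finally, $(S_tu_t,\phi)=R^na(R)^{-1}(\zeta T_t\phi,T_t\phi)\gtrsim a(R)$.
\end{proof}

Since $(S_tu_t,\phi)=(\n^kS_tu_t,\psi)$, part (ii) gives $N(t)\gtrsim R^{-n/p}a(R)$ for $k>l$. For $k\le l$, the first term of $\Phi$ is the larger one. With Lemma \ref{le:far}, this proves $N\gtrsim\Phi$ in the non-resonant case.

We will need a duality formula. For smooth $v\in L^2$, and for $\Omega=B_\lambda$ or $\Omega=M$,
\begin{equation}\label{eq:dual}
\sup\big\{\abs{(u,v)}:u\in L^2(\Omega),\ u\perp\cK,\ \norm u_{L^p}\le1\big\}=\inf_{e\in\cK}\norm{v-e}_{L^{p'}(\Omega)}.
\end{equation}
For $B_\lambda$ this is the Hahn--Banach theorem. The case $\Omega=M$ follows as $\lambda\to\infty$, because $\dim\cK<\infty$.

\subsection{Resonant operators}

Let $\LV$ be resonant. Take $\phi\perp\cK$ and $u_t$ from Proposition \ref{prop:test} with $k=0$. We call a family of $L^2$-sections $u$, depending on $t$, \emph{extremal} if
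\[
u\perp\cK,\qquad\operatorname{supp}u\subset B_{CR},\qquad\norm{\rho^{2-n}u}_{L^1}\lesssim D\,\abs{(S_tu,\phi)}.
\]
The family $u_t$ is extremal, as $(S_tu_t,\phi)\gtrsim R^2/D$. So is $\phi$, because the spectral theorem gives
\[
(S_t\phi,\phi)\gtrsim\int_t^\infty\norm{T_s\phi}_{L^2}^2\,\frac{ds}s\gtrsim\int_t^\infty b(\sqrt s)^2\,\frac{ds}s\asymp\frac1D .
\]

\begin{lemma}\label{le:extremal}
Let $u$ be extremal, $j\in\N_0$, $\nu\in[1,\infty]$ and $n/\nu\le n-2+j$. Then, for large $t$,
\[
\inf_{e\in\cK}\norm{\n^j(S_tu-e)}_{L^\nu(B_{\sqrt R})}\gtrsim\norm{\rho^{2-n-j}}_{L^\nu(B_R)}\,\abs{(S_tu,\phi)}.
\]
\end{lemma}

\begin{proof}
Let $s\ge t$. We apply Proposition \ref{prop:key}(i) at scale $\sqrt s$ to $v=s\LV S_su$. By duality, Corollary \ref{cor:mv} and \eqref{eq:w1} give
\[
[v]_J\lesssim s^{-\frac n2}\int w_0(\cdot,\sqrt s)\abs u\lesssim s^{-1}\norm{\rho^{2-n}u}_{L^1}.
\]
As $l+\frac12=\frac52-n<0$, the terms with $\sigma,\sigma'$ belong to the remainder. Consider the norm $\max_{i\le j}\sup_{B_R}\rho^{i+n-5/2}\abs{\n^i\cdot}$. In this norm, the distance from $T_su=v_1$ to $\cH_{l+1/2}$ is $\lesssim s^{(n-9/2)/2}\norm{\rho^{2-n}u}_{L^1}$. Since $S_tu=\int_t^\infty(s-t)s^{-2}T_su\,ds$, we get $S_tu=h+z$ with $h\in\cH_{l+1/2}$ and
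\[
\abs{\n^iz}\lesssim R^{n-\frac{17}4}D\,\rho^{2-n-i}\abs{(S_tu,\phi)}\qquad\text{on }B_{\sqrt R},\quad i\le j .
\]
Here $R^{n-17/4}D\to0$. In particular, $\abs{(h,\phi)}\ge\frac12\abs{(S_tu,\phi)}$ for large $t$.

Write $h-e=h'+\kappa$ with $h'\in\cW$ and $\kappa\in\cK$. Since $\phi\perp\cK$, we have $\norm{h'}\gtrsim\abs{(h,\phi)}$. The hypothesis on $\nu$ gives $\n^j\cK\subset L^\nu$, and $\n^j$ is injective on $\cW\oplus\cK$. Hence $\norm{\n^j\kappa}_{L^\nu(M)}\lesssim\norm{\n^j(h-e)}_{L^\nu(B_{\sqrt R})}$. As $h'$ has rate $2-n$, it follows that
\[
\norm{\n^j(h-e)}_{L^\nu(B_{\sqrt R})}\gtrsim\norm{\n^jh'}_{L^\nu(B_{\sqrt R})}\asymp\norm{h'}\,\norm{\rho^{2-n-j}}_{L^\nu(B_{\sqrt R})}.
\]
The last norm is comparable to the one over $B_R$, and the contribution of $z$ is of lower order.
\end{proof}

\begin{prop}\label{prop:reslower}
In the resonant case, $N(t)\gtrsim XY/D$.
\end{prop}

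\begin{proof}
Call $X$ \emph{inner} if $n/q\le n-2+k$; otherwise $X\asymp R^{n/q+2-n-k}$. Call $Y$ \emph{inner} if $n/p'\le n-2$; otherwise $Y\asymp R^{2-n/p}$. If neither is inner, Lemma \ref{le:far} suffices, since $R^{4-n}\lesssim D$. If only $X$ is inner, Lemma \ref{le:extremal} for $u_t$ gives $N\gtrsim R^{-n/p}XR^2/D\asymp XY/D$.

Let $Y$ be inner and let $u$ be extremal. Lemma \ref{le:extremal} with $j=0$, $\nu=p'$, and \eqref{eq:dual} provide $u^\sharp\perp\cK$, supported in $B_{\sqrt R}$, with
\[
\norm{u^\sharp}_{L^p}\le1,\qquad\abs{(S_tu^\sharp,u)}\gtrsim Y\abs{(S_tu,\phi)}.
\]
For $u=\phi$ we get $\abs{(S_t\phi^\sharp,\phi)}\gtrsim Y/D$, so $\phi^\sharp$ is extremal by H\"older's inequality. If $X$ is inner, Lemma \ref{le:extremal} for $\phi^\sharp$ gives the claim.

If $X$ is not inner, then $k\le1$. For $u=u_t$ and every $\nu\in[1,\infty]$ we get
\[
\norm{S_tu_t^\sharp}_{L^\nu}\gtrsim R^{-\frac n{\nu'}}\,YR^2/D=R^{\frac n\nu+2-n}\,Y/D .
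\]
Choose $\nu$ with $n/\nu=n/q-k$. For $k=0$ this is the claim. For $k=1$ we have $q<n$, and the claim follows from the Sobolev inequality $\norm f_{L^\nu}\lesssim\norm{\n f}_{L^q}$ on $M$.
\end{proof}

\subsection{Critical exponents}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:res}]
We have shown that $\Phi\lesssim N\lesssim\Phi+\Lambda_p$. It remains to prove $N\gtrsim\Lambda_p$ for critical $p$.

Let $\kappa\in\cK$ have rate $-n/p'$, and choose $\psi\in C_c^\infty$ such that $\phi=(\n^k)^*\psi$ satisfies $\Pi\phi=\kappa$. Since $(u,S_t\phi)=(\n^kS_tu,\psi)$, formula \eqref{eq:dual} gives $e\in\cK$ with $\norm{S_t\phi-e}_{L^{p'}(M)}\lesssim N(t)$. By \eqref{eq:full}, $S_t\phi\in L^{p'}$, so $e\in\cK\cap L^{p'}$.

As $p'<2$, \eqref{eq:w1} gives $\norm{w_0}_{L^{p'}(B_R)}\lesssim R^{n/p'}$. Theorem \ref{thm:kernel} then bounds $\norm{S_t\phi-\kappa}_{L^{p'}(B_R)}$ by a multiple of $R^{-n/p}\norm{w_k}_{L^q(B_R)}$, plus $Y/D$ in the borderline case. Both are $\lesssim\Phi\lesssim N(t)$. Thus
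\[
\norm{\kappa-e}_{L^{p'}(B_R)}\lesssim N(t).
\]
Now $\kappa$ lies outside the finite-dimensional space $\cK\cap L^{p'}$. Hence $\norm e_{L^{p'}(M)}\lesssim\norm{\kappa-e}_{L^{p'}(B_R)}$ for large $R$. We conclude that $\Lambda_p(t)\asymp\norm\kappa_{L^{p'}(B_R)}\lesssim N(t)$.
\end{proof}

\section{Heat flows of geometric operators}\label{sec:geo}

\subsection{The Lichnerowicz Laplacian}

The decay proved in the first part of the argument is known, cf.\ \cite{DO,KS}. The tensor used in the second part appears in the work of Biquard and Hein \cite{BH}.

\begin{proof}[Proof of Corollary \ref{cor:LL}]
Let $h$ be a decaying solution of $\Delta_Lh=0$. On a Ricci-flat manifold, its trace and divergence lie in the kernel of $\n^*\n$, so they vanish by the maximum principle. The leading term of $h$ is therefore trace-free and divergence-free for $\mathring g$. This excludes a leading term $C_{ij}r^{2-n}$.

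For a leading term $\sum_kC_{ijk}\partial_kr^{2-n}$, the divergence condition says that $C_{ijk}+C_{kji}=2\delta_{ik}a_j$ for some vector $a$. Together with $C_{ijk}=C_{jik}$, this forces $C_{ijk}=\delta_{ik}a_j+\delta_{jk}a_i-\delta_{ij}a_k$. The trace condition gives $(2-n)a=0$. So $h$ has rate at most $-n$. Hence $\Delta_L$ is non-resonant, $l\ge0$, and no finite $p$ is critical.

Now take $h=\n^2Q+g/n$. It decays and $\Delta_Lh=\n^2\Delta Q=0$, so it is trace-free and divergence-free. It is non-zero by \cite{Tas}, since $M$ is not flat. With $\mathbf n$ the outer unit normal,
\[
0<\int_M\abs h^2=\int_M\langle h,\n^2Q\rangle=\lim_{R\to\infty}\int_{\partial B_R}h(\n Q,\mathbf n).
\]
The limit would vanish if the rate of $h$ were less than $-n$. So the rate is $-n$, the degree is $0$, and $p=\infty$ is critical. Theorem \ref{thm:main} gives the rates.
\end{proof}

\subsection{The Hodge Laplacian}

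\begin{proof}[Proof of Corollary \ref{cor:hodge}]
A decaying harmonic form is $\Oi(r^{2-n})$, so it is closed and coclosed by integration by parts. Its leading term is then closed and coclosed for $\mathring g$. By \cite[Lem.~4.2]{KP}, a decaying closed and coclosed $j$-form on $\R^n\setminus\{0\}$ is $\Oi(r^{-n})$, up to a multiple of $d(r^{2-n})$ if $j=1$ and of $*d(r^{2-n})$ if $j=n-1$. So $\Delta_H$ is non-resonant and $l\ge-1$, with $l\ge0$ unless $j\in\{1,n-1\}$.

By Hodge duality it suffices to consider $j=1$. If there is one end, the divergence theorem shows that the multiple of $d(r^{2-n})$ vanishes. If there are several, Lemma \ref{le:basic}(i) gives a bounded non-constant harmonic function $f$. The form $df$ has rate $1-n$, since otherwise Green's formula would give $\int\abs{df}^2=0$. Thus $l=-1$ and $p=n$ is critical. Now apply Theorem \ref{thm:main} and Remark \ref{rem:full}.
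\end{proof}

\subsection{The Laplace--Beltrami and Dirac operators}

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
There are no non-zero decaying harmonic functions, and $\cP$ consists of the constants. So $0\le l\le2$. By Lemma \ref{le:basic}(i) and the maximum principle, a non-constant harmonic function of rate $0$ exists exactly if there are several ends. With one end, the rate $1$ occurs exactly if there is a non-zero $\Gamma$-invariant linear function. As $\Gamma$ acts freely on the sphere, this means $\Gamma=\{1\}$.
\end{proof}

\begin{remark}
Let $M$ be spin and non-flat, with non-negative scalar curvature, one end and $\Gamma=\{1\}$. The square of the Dirac operator has no non-zero decaying harmonic sections, and the spinor bundle is not flat. By Lemma \ref{le:basic}(iii), $l=0$. Hence $N_{1,p,p}(t)\asymp t^{-n/(2p)}$ for $p>n$, and this case has to be excluded from the estimates of degree $1$ stated in \cite[Cor.~1.27]{KP}.
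\end{remark}

\end{document}
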